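\documentclass[11pt,oneside]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage[british]{babel}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\LPC}{\textbf{LPC}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of Rigidity for Markovian Maximal Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Banerjee and Kendall determined the elliptic diffusions which admit Markovian maximal couplings from an open set of pairs of starting points. In the geometry defined by the diffusion, the state space must be a Euclidean space, a sphere or a hyperbolic space, and the drift must generate isometries (or similarities, in the Euclidean case). We give a short, self-contained proof. Girsanov's theorem shows that the support of any Markovian coupling at a fixed time has a Lipschitz property. For a maximal coupling this forces the support, away from the diagonal, to be the graph of a reflection. Comparison of two independent copies of the coupling then identifies the drift. No heat kernel asymptotics, maximum principle or analysis of the motion of the mirror is required, and it suffices to perturb just one of the two starting points.
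\end{abstract}

\noindent\emph{Key words and phrases:}
\textsc{elliptic diffusion; Girsanov theorem; Killing vectorfield; Markovian coupling; maximal coupling; reflection coupling; rigidity.}

\section{Introduction}\label{sec:intro}

A \emph{coupling} of a diffusion from starting points $x$ and $y$ is a pair $(X,Y)$ of copies of the diffusion, defined on one probability space, with $X_0=x$ and $Y_0=y$. Its \emph{coupling time} is
\[
\tau\quad=\quad\inf\{s>0\;:\;X_t=Y_t\text{ for all }t>s\}\,.
\]
The laws of $X_t$ and $Y_t$ limit how small $\tau$ can be, since
\begin{equation}\label{eq:Aldous}
\Prob{\tau>t}\quad\ge\quad\sup_{A\text{ Borel}}\big(\Prob{X_t\in A}-\Prob{Y_t\in A}\big)\,.
\end{equation}
The coupling is \emph{maximal} if \eqref{eq:Aldous} is an equality for all $t>0$. Such couplings exist in great generality \citep{Griffeath,SS}, but their construction usually anticipates the future. Let $(\mathcal F_t)$ be the filtration generated by $X$ and $Y$ together. The coupling is \emph{Markovian} if, for each $s$ and conditionally on $\mathcal F_s$, the pair $(X_{s+\cdot},Y_{s+\cdot})$ is a coupling of the diffusion from $X_s$ and $Y_s$. We abbreviate ``Markovian maximal coupling'' to MMC.

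\citet{HS} showed that reflection coupling is the only MMC of Euclidean Brownian motion. \citet{K07,K09} studied Brownian motion on more general spaces, and related the existence of an MMC to the presence of a reflection symmetry. \citet{Bottcher} has treated subordinated Brownian motions. For general elliptic diffusions, \citet{BK} introduced the following condition.

\begin{defn}[Local Perturbation Condition]
A diffusion satisfies {\LPC} if there are two non-empty open balls such that an MMC exists from $(x,y)$ whenever $x$ is in the first ball and $y$ is in the second.
\end{defn}

Write the diffusion as Brownian motion with drift $b$ on a Riemannian manifold $M$, and suppose that $M$ is complete and that there is no explosion. The rigidity theorem of \citet[Theorems 24, 38 and 50]{BK} states that {\LPC} holds exactly in two cases. Either $M$ is a sphere or a hyperbolic space and $b$ is a Killing vectorfield, or $M=\Reals^d$ and $b(x)=\lambda x+Tx+c$ with $T$ skew-symmetric. Their proof locates a moving mirror by means of small-time heat kernel asymptotics and the strong maximum principle. It shows that the associated reflections form a $C^1$ curve in the isometry group, and derives a constraint on $b$ on the frame bundle. The constraint is then solved using Jacobi fields and Toponogov's theorem.

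The purpose of this paper is to prove the same theorem (Theorem \ref{thm:main} below) without any of these steps. Section \ref{sec:pair} concerns a single pair of starting points, and rests on two observations.
\begin{enumerate}
\item If $(u,v)$ is a possible value of $(X_t,Y_t)$ under a Markovian coupling, then $u$ can be moved anywhere at the cost of moving $v$ no further (Lemma \ref{lem:shadow}). Together with maximality at the one time $t$, this produces a reflection taking $X_t$ to $Y_t$ whenever these differ.
\item If $(X',Y')$ is an independent copy of an MMC $(X,Y)$, then $\dist(X,X')=\dist(Y,Y')$ until one of the pairs couples. The reflection does not appear in this identity, so It\^o's formula can be applied without knowing how the reflection varies in time (Lemma \ref{lem:drift}).
\end{enumerate}
Section \ref{sec:rigidity} shows that the reflections generate a group which is transitive on unit tangent vectors. This determines $M$ and $b$ together.

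Several ingredients are borrowed. The use of a heavy Girsanov drift goes back to the support theorem of \citet{SV}. \citet{BBK}, developing an idea latent in \citet{BBC}, used it to turn questions about shy couplings into pursuit problems, and Lemma \ref{lem:shadow} is a fixed-time version of their device. The description of the mirror as a common bisector, and the appeal to non-branching of geodesics, come from \citet{K09}, as does the observation that projective space has no suitable reflection. Lemma \ref{lem:max}, the argument by open orbits in Lemma \ref{lem:isotropy}, and the transport of reflection coupling by the flow of the drift all have counterparts in \citet{BK}. The classification of spaces with full isotropy is classical \citep[Chapter II]{Kobayashi}. No result from the coupling papers is assumed here.

\subsection{Setting and elementary properties}\label{sec:setting}

Throughout, $M$ is a connected, complete Riemannian manifold of dimension $d\ge1$. The diffusion has generator $L=\frac12\Delta+b$ and does not explode. (A smooth elliptic generator takes this form in the metric obtained by inverting its diffusion matrix.) We cover both settings of \citet{BK} by assuming one of the following:
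\begin{itemize}
\item[(S)] the vectorfield $b$ is smooth;
\item[(E)] $M=\Reals^d$, the vectorfield $b$ is $C^1$, and each transition probability has a continuous density.
\end{itemize}
Under (S) the densities are continuous by parabolic regularity.

If $(X,Y)$ is Markovian and $f\in C_c^\infty(M)$, then
\[
N^f_t\quad=\quad f(X_t)-f(X_0)-\int_0^tLf(X_s)\,\dd s
\]
and the analogous process $\widetilde N^f$ built from $Y$ are continuous $(\mathcal F_t)$-martingales. Their brackets satisfy $\dd[N^f,N^h]_t=\langle\nabla f,\nabla h\rangle(X_t)\,\dd t$, and similarly for $Y$. Conversely, a coupling for which all these processes are martingales in a common filtration is Markovian, because the martingale problem for $L$ is well posed.

We use textbook stochastic calculus \citep{RY} and textbook facts about geodesics and the cut locus \citep{doCarmo}, together with three standard theorems.
\begin{itemize}
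\item A distance-preserving bijection of $M$ is a smooth Riemannian isometry \citep{MS}.
\item For $d\ge2$, a complete, simply connected manifold of constant curvature is a Euclidean space, a round sphere or a hyperbolic space \citep[Chapter 8]{doCarmo}.
\item For each $\eta>0$, a $1$-Lipschitz function on $M$ is uniformly within $\eta$ of a smooth function whose gradient has norm at most $1+\eta$ \citep{GW,AFLR}.
\end{itemize}

For distinct $u,v\in M$, define the \emph{bisector} and the two open \emph{half-spaces}
\begin{align*}
H(u,v)\quad&=\quad\{z:\dist(u,z)=\dist(v,z)\}\,,\\
H^-(u,v)\quad&=\quad\{z:\dist(u,z)<\dist(v,z)\}\,,\qquad H^+(u,v)\;=\;H^-(v,u)\,.
\end{align*}

\begin{lem}\label{lem:bisector}
Let $u\ne v$.
\begin{itemize}
\item[(i)] The bisector $H(u,v)$ lies in the closure of each of $H^-(u,v)$ and $H^+(u,v)$.
\item[(ii)] If $v'\ne u$ and $H(u,v')=H(u,v)$, then $v'=v$.
\end{itemize}
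\end{lem}
\begin{proof}
A length-minimizing path is a geodesic, so it is determined by its length and any initial segment.

(i) Let $z\in H(u,v)$, and take $w\neq z$ on a minimal geodesic from $z$ to $u$. Then $\dist(v,w)\ge\dist(v,z)-\dist(z,w)=\dist(u,w)$. In the case of equality, the segment from $z$ to $w$ would extend to minimizing paths of the same length ending at $u$ and at $v$, giving $u=v$. So $w\in H^-(u,v)$. Now let $w\to z$. The other half-space is treated symmetrically.

(ii) We may suppose that $\dist(u,v)\le\dist(u,v')$. The midpoint $m$ of a minimal geodesic from $u$ to $v$ lies in $H(u,v)=H(u,v')$. Follow this geodesic from $u$ to $m$, and then a minimal geodesic from $m$ to $v'$. The resulting path has length $\dist(u,v)\le\dist(u,v')$, so it is minimizing. Hence $v'=v$.
\end{proof}

Given a coupling, let $\Sigma_t\subseteq M\times M$ be the closed support of the law of $(X_t,Y_t)$, and put $\Sigma^\circ_t=\{(u,v)\in\Sigma_t:u\ne v\}$. Maximality enters the proof of rigidity only through the next lemma.

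\begin{lem}\label{lem:max}
For a maximal coupling and each $t>0$, there are disjoint open sets $A^-,A^+\subseteq M$ such that $\Sigma_t^\circ\subseteq\overline{A^-}\times\overline{A^+}$.
\end{lem}
\begin{proof}
Let $A^-$ be the set where the density of $X_t$ exceeds that of $Y_t$, and $A^+$ the set where the reverse holds. The supremum in \eqref{eq:Aldous} is attained at $A^-$. By maximality, the two ends of
\[
\Ind_{A^-}(X_t)-\Ind_{A^-}(Y_t)\quad\le\quad\Ind_{\{X_t\ne Y_t\}}\quad\le\quad\Ind_{\{\tau>t\}}
\]
therefore have the same expectation. So $X_t\in A^-$ almost surely on $\{X_t\ne Y_t\}$. By symmetry, $Y_t\in A^+$ almost surely on the same event. The lemma follows, since the complement of the diagonal is open.
\end{proof}

\section{Markovian maximal couplings from one pair of points}\label{sec:pair}

\subsection{The support of a Markovian coupling}

A change of measure can drive $X$ along a geodesic during a very short time interval. The same change of measure may move $Y$, but it cannot move $Y$ faster than $X$. This gives the following lemma, which does not require maximality.

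\begin{lem}\label{lem:shadow}
Let $(X,Y)$ be a Markovian coupling, let $t>0$, and let $(u,v)\in\Sigma_t$. For every $u'\in M$ there is $v'\in M$ such that
\[
(u',v')\in\Sigma_t\qquad\text{and}\qquad\dist(v,v')\le\dist(u,u')\,.
\]
The same holds with the r\^oles of the two coordinates exchanged.
\end{lem}
\begin{proof}
Put $\ell=\dist(u,u')$, and suppose that there is no such $v'$; in particular $\ell>0$. Since $\Sigma_t$ is closed and closed balls are compact, $\Sigma_t$ misses the product of open balls $\ball(u',\delta)\times\ball(v,\ell+\delta)$ for some $\delta>0$.

Choose a non-negative $h\in C_c^\infty(\ball(v,\ell+\delta))$ with $|\nabla h|\le1$ and $h(v)>\ell$. (Smooth the function $\ell+\delta/2-\dist(v,\cdot)$ as in Subsection \ref{sec:setting}, compose with a smoothed positive part, and divide by $1+\eta$, for small $\eta$.) Put $c=\max h$, and choose $f\in C_c^\infty(\ball(u',\delta))$ with $0\le f\le c=f(u')$. Almost surely at least one of $f(X_t)$ and $h(Y_t)$ vanishes, so
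\begin{equation}\label{eq:barrier}
f(X_t)+h(Y_t)\quad\le\quad c\qquad\text{almost surely.}
\end{equation}

Extend the velocity of a minimal geodesic from $u$ to $u'$, parametrized by $[0,1]$, to a smooth compactly supported vectorfield $V$ with $|V|\le\ell$. Its flow $\Phi$ satisfies $\Phi_1(u)=u'$. Using a partition of unity, write $V$ as a finite sum $\sum_ia_i\nabla f_i$ with $a_i,f_i\in C_c^\infty(M)$. Set $N=\sum_i\int a_i(X)\,\dd N^{f_i}$, so that
\[
\dd[N]_s\;=\;|V(X_s)|^2\,\dd s\,,\qquad\dd[N,N^\phi]_s\;=\;V\phi(X_s)\,\dd s\qquad\text{for }\phi\in C_c^\infty(M)\,.
\]
For $0<\eps<t$, let $\mathbb Q$ be the measure with density
\[
\frac{\dd\mathbb Q}{\dd\mathbb P}\quad=\quad\exp\left(\frac{N_t-N_{t-\eps}}{\eps}-\frac{[N]_t-[N]_{t-\eps}}{2\eps^2}\right)\,.
\]
As $[N]_t$ is bounded, $\mathbb Q$ is a probability measure equivalent to $\mathbb P$. By Girsanov's theorem, each continuous $\mathbb P$-martingale $K$ acquires under $\mathbb Q$ the drift $\eps^{-1}\dd[N,K]$ on $[t-\eps,t]$.

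Consider first $\phi_s=f\circ\Phi_{(t-s)/\eps}$ for $s\in[t-\eps,t]$. We have $\partial_s\phi_s=-\eps^{-1}V\phi_s$, which cancels the new drift. So $\phi_s(X_s)$ has $\mathbb Q$-drift $L\phi_s(X_s)\,\dd s$. Consider next $h(Y_s)$. The Kunita--Watanabe inequality gives $|\dd[N,\widetilde N^h]_s|\le\ell\,\dd s$, so its new drift contributes at most $\ell$ in absolute value over the whole interval. The martingale parts of both processes have bounded brackets. Hence, if $C$ bounds $|Lh|$ and $|L(f\circ\Phi_r)|$ for all $r\in[0,1]$, then
\begin{align*}
\mathbb E_{\mathbb Q}\left[f(X_t)\mid\mathcal F_{t-\eps}\right]\quad&\ge\quad f(\Phi_1(X_{t-\eps}))-C\eps\,,\\
\mathbb E_{\mathbb Q}\left[h(Y_t)\mid\mathcal F_{t-\eps}\right]\quad&\ge\quad h(Y_{t-\eps})-\ell-C\eps\,.
\end{align*}
Add these inequalities and use \eqref{eq:barrier}, which also holds under $\mathbb Q$. We obtain
\[
f(\Phi_1(X_{t-\eps}))+h(Y_{t-\eps})\quad\le\quad c+\ell+2C\eps\qquad\mathbb P\text{-almost surely.}
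\]
Letting $\eps\downarrow0$ along a sequence gives $f(\Phi_1(X_t))+h(Y_t)\le c+\ell$ almost surely. By continuity this inequality holds at every point of $\Sigma_t$. At $(u,v)$ it reads $c+h(v)\le c+\ell$, contrary to the choice of $h$.
\end{proof}

\subsection{The mirror}

\begin{thm}\label{thm:mirror}
Let $(X,Y)$ be an MMC, and let $t>0$ be such that $\Sigma_t^\circ$ is non-empty. Then the half-spaces $D^\pm=H^\pm(u,v)$ are the same for all $(u,v)\in\Sigma_t^\circ$. There is an involutive isometry $F_t$ of $M$ which exchanges $D^-$ with $D^+$, fixes every other point, and satisfies
\[
\Sigma_t^\circ\quad=\quad\{(u,F_t(u))\;:\;u\in D^-\}\,.
\]
\end{thm}
\begin{proof}
Take $A^\pm$ from Lemma \ref{lem:max}, and define $D^\pm$ to be the interior of $\overline{A^\pm}$. Since $A^-$ and $A^+$ are disjoint and open, so are $D^-$ and $D^+$.

Let $(u,v)\in\Sigma_t^\circ$ and $u'\in H^-(u,v)$. The point $v'$ supplied by Lemma \ref{lem:shadow} satisfies
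\begin{equation}\label{eq:partner}
\dist(v,v')\quad\le\quad\dist(u,u')\quad<\quad\dist(v,u')\,.
\end{equation}
Thus $v'\ne u'$, so $(u',v')\in\Sigma_t^\circ$ and $u'\in\overline{A^-}$. As $H^-(u,v)$ is open, it follows that $H^-(u,v)\subseteq D^-$. Symmetrically, $H^+(u,v)\subseteq D^+$. By Lemma \ref{lem:bisector}(i), a point of $H(u,v)$ lies in the closures of both $D^-$ and $D^+$, and so belongs to neither set. Therefore $H^\pm(u,v)=D^\pm$, and all pairs in $\Sigma_t^\circ$ have the same bisector $H$.

We have just seen that each point of $D^-$ is the first coordinate of a pair in $\Sigma_t^\circ$. This pair is unique by Lemma \ref{lem:bisector}(ii). Likewise each point of $D^+$ is the second coordinate of a unique pair. So we may define an involution $F=F_t$ by exchanging the two members of each pair and fixing the points of $H$. Note that $\dist(F(w),z)=\dist(w,z)$ for all $w\in M$ and $z\in H$.

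By the first inequality of \eqref{eq:partner}, $F$ is $1$-Lipschitz on $D^-$, and symmetrically it is $1$-Lipschitz on $D^+$. If $w$ and $w'$ do not lie in the same half-space, then a minimal geodesic joining them contains a point $z\in H$, and
\[
\dist(F(w),F(w'))\quad\le\quad\dist(F(w),z)+\dist(z,F(w'))\quad=\quad\dist(w,w')\,.
\]
Thus $F$ is a $1$-Lipschitz involution of $M$, and hence an isometry.
\end{proof}

\subsection{The drift under reflection}

For a tangent vector $\xi$, put
\[
S(\xi)\quad=\quad\langle\nabla_\xi b,\xi\rangle\,.
\]
This is a continuous function on the tangent bundle, and it vanishes identically exactly when $b$ is a Killing vectorfield. Say that an isometry $F$ \emph{preserves} $S$ if $S\circ\dd F=S$.

\begin{lem}\label{lem:drift}
The isometry $F_t$ of Theorem \ref{thm:mirror} preserves $S$.
\end{lem}
\begin{proof}
Let $(X',Y')$ be an independent copy of $(X,Y)$. In the filtration generated by $W=(X,Y,X',Y')$, both $(X,X')$ and $(Y,Y')$ are diffusions on $M\times M$ with generator
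\[
\mathcal L\quad=\quad\tfrac12\Delta_{M\times M}+(b,b)\,.
\]
The function $q=\frac12\dist^2$ is smooth on an open neighbourhood $\mathcal N$ of the diagonal. Let $\mathcal O$ be the open set of quadruples $(u,v,u',v')$ such that $u\ne v$, $u'\ne v'$, and both $(u,u')$ and $(v,v')$ lie in $\mathcal N$.

For fixed $s>0$, almost surely on $\{W_s\in\mathcal O\}$, Theorem \ref{thm:mirror} gives $Y_s=F_s(X_s)$ and $Y'_s=F_s(X'_s)$. Consequently
\begin{equation}\label{eq:twocopies}
q(X_s,X'_s)\quad=\quad q(Y_s,Y'_s)\,.
\end{equation}
Considering rational $s$ and using path continuity, we see that almost surely \eqref{eq:twocopies} holds at all times $s>0$ for which $W_s\in\mathcal O$.

On the event $\{W_t\in\mathcal O\}$, apply It\^o's formula to both sides of \eqref{eq:twocopies}, from time $t$ until $W$ leaves $\mathcal O$. The finite-variation parts must agree. Their time derivatives are continuous, so $\mathcal Lq(X_t,X'_t)=\mathcal Lq(Y_t,Y'_t)$ almost surely on this event. The law of $W_t$ has support $\Sigma_t\times\Sigma_t$, and $\mathcal Lq$ is continuous on $\mathcal N$. Hence
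\[
\mathcal Lq(u,u')\quad=\quad\mathcal Lq(F_t(u),F_t(u'))
\]
for every $u\in D^-$ and all $u'$ sufficiently close to $u$. The Laplacian terms on the two sides are equal because $F_t$ is an isometry. So the drift terms are equal too.

Take $u'=\gamma(r)$, where $\gamma$ is a unit-speed geodesic issuing from $u$ and $r>0$ is small. By the first variation formula, the drift term on the left is
\[
r\,\big(\langle b(u'),\dot\gamma(r)\rangle-\langle b(u),\dot\gamma(0)\rangle\big)\quad=\quad r\int_0^rS(\dot\gamma(s))\,\dd s\,.
\]
The drift term on the right is the same expression for the geodesic $F_t\circ\gamma$. Dividing by $r^2$ and letting $r\downarrow0$, we find that $S\circ\dd F_t=S$ over $D^-$. This extends to $D^+$ because $F_t$ is an involution, and then to all of $M$ by continuity and Lemma \ref{lem:bisector}(i).
\end{proof}

\begin{cor}\label{cor:reflection}
If there is an MMC from distinct points $x$ and $y$, then there is an isometry $R$ of $M$ which exchanges $x$ with $y$, fixes $H(x,y)$ pointwise, and preserves $S$.
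\end{cor}
\begin{proof}
Almost surely $(X_{1/n},Y_{1/n})\in\Sigma_{1/n}$ for all $n$. Choosing one such sample path gives, for large $n$, pairs $(x_n,y_n)\in\Sigma^\circ_{1/n}$ which converge to $(x,y)$. Since $F_{1/n}(x_n)=y_n$, the Arzel\`a--Ascoli theorem yields a subsequence of the $F_{1/n}$ converging locally uniformly to an involutive isometry $R$ with $R(x)=y$. The differentials also converge, because isometries commute with the exponential map. So $R$ preserves $S$, by Lemma \ref{lem:drift}.

Let $z\in H(x,y)$. By Lemma \ref{lem:bisector}(i), any open ball about $z$ meets both $H^-(x,y)$ and $H^+(x,y)$. For large $n$ it therefore meets both $H^-(x_n,y_n)$ and $H^+(x_n,y_n)$. Being connected, it contains a point of $H(x_n,y_n)$, which is fixed by $F_{1/n}$. Hence $R(z)=z$.
\end{proof}

\section{Rigidity under perturbation of a starting point}\label{sec:rigidity}

The following consequence of {\LPC} is all that we need.
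\begin{itemize}
\item[(P)] There are a point $x_0$ and a non-empty open set $U\subseteq M$ such that an MMC exists from $(x_0,y)$ for every $y\in U$.
\end{itemize}
Under (P) we may suppose that $x_0\notin U$. Write $R_y$ for an isometry given by Corollary \ref{cor:reflection} for the pair $(x_0,y)$. Each $R_y$ belongs to the group $\mathcal G$ of isometries which preserve $S$.

\subsection{Structure of the manifold}

Fix $y_0\in U$, and let $m$ be the midpoint of a minimal geodesic joining $x_0$ to $y_0$. Write $x_0=\exp_m(\ell\xi_0)$ and $y_0=\exp_m(-\ell\xi_0)$, where $|\xi_0|=1$ and $2\ell=\dist(x_0,y_0)$. Let $\mathcal G_m$ be the stabilizer of $m$ in $\mathcal G$.

\begin{lem}\label{lem:isotropy}
Assume \emph{(P)}. Then $\mathcal G$ is transitive on $M$, and every orthogonal transformation of $T_mM$ is the differential of an element of $\mathcal G_m$. The isometry $R_{y_0}$ lies in $\mathcal G_m$, and its differential at $m$ is the reflection in $\xi_0^\perp$.
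\end{lem}
\begin{proof}
Suppose that a group acts by isometries on a connected metric space, and that some orbit has an interior point. That orbit contains a ball of fixed radius about each of its points. It is therefore open and closed, and so is the whole space. The $\mathcal G$-orbit of $x_0$ contains $U$, so this proves transitivity on $M$.

The point $m$ is interior to a minimal geodesic issuing from $x_0$, so neither of $m$ and $x_0$ lies in the cut locus of the other. The same holds for $m$ and $y_0$. By continuity of the cut time, for all unit vectors $\xi$ near $-\xi_0$ the point $y=\exp_m(\ell\xi)$ lies in $U$ and has distance $\ell$ from $m$. Thus $m\in H(x_0,y)$, and $R_y$ fixes $m$. Moreover $R_y$ carries the minimal geodesic from $m$ to $y$ onto the unique minimal geodesic from $m$ to $x_0$, so $\dd R_y(\xi)=\xi_0$. The $\mathcal G_m$-orbit of $\xi_0$ therefore contains a neighbourhood of $-\xi_0$ in the unit sphere of $T_mM$. It is the whole sphere, by the preceding paragraph if $d\ge2$ and trivially if $d=1$.

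The function $\dist(x_0,\cdot)-\dist(y_0,\cdot)$ is smooth near $m$, with gradient $-2\xi_0$ at $m$. So near $m$ the bisector $H(x_0,y_0)$ is a hypersurface, with tangent space $\xi_0^\perp$ at $m$. Hence $\dd R_{y_0}$ fixes $\xi_0^\perp$, and we have seen that it reverses $\xi_0$. Conjugating by elements of $\mathcal G_m$ gives all hyperplane reflections of $T_mM$, and these generate the orthogonal group.
\end{proof}

\begin{thm}\label{thm:manifold}
Assume \emph{(P)}. Then, up to scaling, $M$ is isometric to $\Reals^d$, $\mathbb S^d$ or $\mathbb H^d$.
\end{thm}
\begin{proof}
If $d=1$ then $M$ is a line or a circle, so suppose that $d\ge2$. By Lemma \ref{lem:isotropy}, $\mathcal G$ is transitive on tangent $2$-planes. So $M$ has constant curvature, and its universal cover $\widetilde M$ is one of the three model spaces.

Choose $\widetilde m\in\widetilde M$ above $m$. The elements of $\mathcal G_m$ lift to isometries of $\widetilde M$ which fix $\widetilde m$ and preserve the fibre above $m$. By Lemma \ref{lem:isotropy}, these lifts are transitive on each distance sphere about $\widetilde m$. The fibre is discrete, so it can meet only those distance spheres which consist of a single point. Either the fibre is $\{\widetilde m\}$, and we are done, or $\widetilde M=\mathbb S^d$ and the fibre is $\{\pm\widetilde m\}$.

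In the second case the non-trivial deck transformation is an orthogonal involution without fixed points on $\mathbb S^d$. It is thus the antipodal map, and $M=\mathbb{RP}^d$. By Lemma \ref{lem:isotropy}, $R_{y_0}$ is induced by a hyperplane reflection of $\Reals^{d+1}$, so its fixed points form a projective hyperplane together with one further point. The complement of this set is a punctured $\Reals^d$, which is connected. But this complement contains $x_0$ and $y_0$ and misses $H(x_0,y_0)$, which separates them. This contradiction excludes the second case.
\end{proof}

\subsection{Classification of the drift}

\begin{lem}\label{lem:classify}
Assume \emph{(P)}. If $M=\Reals^d$, then $b(x)=\lambda x+Tx+c$ for a scalar $\lambda$, a skew-symmetric matrix $T$ and a vector $c$. Otherwise $b$ is a Killing vectorfield.
\end{lem}
\begin{proof}
By Lemma \ref{lem:isotropy}, $\mathcal G$ is transitive on unit tangent vectors. As $\mathcal G$ preserves $S$, there is a constant $\lambda$ such that
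\begin{equation}\label{eq:homothety}
\langle\nabla_\xi b,\xi\rangle\quad=\quad\lambda|\xi|^2\qquad\text{for all tangent vectors }\xi\,.
\end{equation}

Suppose that $M=\Reals^d$, and put $k(x)=b(x)-b(0)-\lambda x$. Integrating \eqref{eq:homothety} along segments gives $\langle k(x)-k(y),x-y\rangle=0$ for all $x,y$. Taking $y=0$ gives $\langle k(x),x\rangle=0$, and hence $\langle k(x),y\rangle=-\langle x,k(y)\rangle$. So $k$ is linear and skew-symmetric.

In the other cases $b$ is smooth, and we must show that $\lambda=0$. If $M$ is a circle, integrate \eqref{eq:homothety} around it. If $d\ge2$, then \eqref{eq:homothety} says that the local flow of $b$ for time $t$ multiplies lengths by $e^{\lambda t}$. It therefore multiplies sectional curvatures by $e^{-2\lambda t}$. Since the curvature is a non-zero constant, $\lambda=0$.
\end{proof}

We can now prove the rigidity theorem.

\begin{thm}\label{thm:main}
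Let $M$ be a connected, complete Riemannian manifold. Consider a non-explosive diffusion with generator $\frac12\Delta+b$, satisfying \emph{(S)} or \emph{(E)}. The following are equivalent.
\begin{itemize}
\item[(i)] {\LPC} holds.
\item[(ii)] Condition \emph{(P)} holds.
\item[(iii)] Either $M$ is, up to scaling, $\mathbb S^d$ or $\mathbb H^d$ (the latter with $d\ge2$) and $b$ is a Killing vectorfield; or $M=\Reals^d$ and $b(x)=\lambda x+Tx+c$ for a scalar $\lambda$, a skew-symmetric matrix $T$ and a vector $c$.
\item[(iv)] An MMC exists from every pair of starting points.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (iv) implies (i), and (i) implies (ii). Theorem \ref{thm:manifold} and Lemma \ref{lem:classify} show that (ii) implies (iii).

Assume (iii). The flow $\Psi_t$ of $b$ exists for all time and multiplies distances by $e^{\lambda t}$, where we set $\lambda=0$ in the non-Euclidean cases. Let $x\ne y$, the case $x=y$ being trivial. In each model space, reflection in $H(x,y)$ is an isometry $R$ which fixes $H(x,y)$ pointwise, exchanges $x$ with $y$, and exchanges the two half-spaces.

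Let $Z$ be a Brownian motion on $M$ started at $x$, and let $\sigma$ be its hitting time of $H(x,y)$. Put $\widetilde Z=R(Z)$ before time $\sigma$ and $\widetilde Z=Z$ from then on. Since $R$ commutes with $\Delta$, the process $\widetilde Z$ is also a Brownian motion in the filtration of $Z$. Define
\[
a(t)\;=\;\int_0^te^{-2\lambda s}\,\dd s\,,\qquad X_t\;=\;\Psi_t(Z_{a(t)})\,,\qquad Y_t\;=\;\Psi_t(\widetilde Z_{a(t)})\,.
\]
For $f\in C_c^\infty(M)$ we have
\[
\left(\partial_t+\tfrac12a'(t)\Delta\right)(f\circ\Psi_t)\quad=\quad(Lf)\circ\Psi_t\,.
\]
By It\^o's formula, $X$ and $Y$ solve the martingale problem for $L$ in a common filtration. So $(X,Y)$ is a Markovian coupling from $(x,y)$.

Fix $t>0$ and put $A=\Psi_t(H^-(x,y))$. If $a(t)<\sigma$, then $X_t\in A$ and $Y_t\notin A$. Otherwise $X$ and $Y$ agree from time $t$ onwards. Thus $\Ind_{\{\tau>t\}}=\Ind_A(X_t)-\Ind_A(Y_t)$. Taking expectations gives equality in \eqref{eq:Aldous}, which proves (iv).
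\end{proof}

\section{Conclusion}

The proof separates the two properties of an MMC. The Markovian property gives the Lipschitz condition on the support in Lemma \ref{lem:shadow}. Maximality gives only the separation in Lemma \ref{lem:max}. Together they produce a reflection at each fixed time, and the use of two independent copies makes it unnecessary to compare reflections at different times.

The argument also shows that less than maximality is needed. Corollary \ref{cor:reflection} uses equality in \eqref{eq:Aldous} only on an initial time interval, which may depend on the starting points. So conclusion (iii) of Theorem \ref{thm:main} already follows if the Markovian couplings in (P) are maximal for short times.

We have not revisited the further results of \citet{BK} on time-dependent Euclidean drifts and on the explicit motion of the mirror. Their question whether the completeness assumptions can be removed is also left untouched: we have used both non-explosion and the existence of minimal geodesics.

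\end{document}
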